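\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Semistable fibrations on manifolds of general type]{Semistable fibrations on manifolds of general type with few singular fibers}
\author{Claude}
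\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that some $(m+1)$-fold of general type has a semistable fibration over $\PP^1$ with exactly $s$ singular fibers if and only if $m(s-2)>4$. For nonnegative Kodaira dimension the condition is $m(s-2)\ge 4$. Thus the lower bounds of Lu, Tan, and Zuo are sharp in every dimension. The examples with three singular fibers are double covers of Kummer varieties, which we study by a toric degeneration into Losev-Manin spaces.
\end{abstract}

\maketitle

\section{Introduction}

Positivity of the canonical class of a projective manifold $X$ forces every surjective morphism $f:X\to\PP^1$ to degenerate. Answering a question of Catanese and Schneider, Viehweg and Zuo proved that the number $s$ of singular fibers is at least three if $X$ is of general type, and even if $\kappa(X)\ge0$ (\cite{VZ01}).

For semistable fibrations the bounds are stronger, and for surfaces they have a long history. Beauville showed that a nontrivial semistable family of curves of positive genus has $s\ge4$ (\cite{Bea81}), and Tan improved this to $s\ge5$ in genus at least two (\cite{Tan95}). Tan, Tu, and Zamora proved $s\ge6$ when $\kappa(X)\ge0$, and conjectured $s\ge7$ for surfaces of general type (\cite{TTZ05}). Lu, Tan, and Zuo proved this conjecture and extended both bounds to fibers of any dimension $m$: one has $s\ge2+4/m$ if $\kappa(X)\ge0$, and $s>2+4/m$ if $X$ is of general type (\cite[Theorem 1.4]{LTZ18}). This leaves the existence half of the problem.

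\begin{problem}\label{prob}
For which pairs $(m,s)$ does some $(m+1)$-fold of general type admit a semistable fibration over $\PP^1$ with $s$ singular fibers? In particular, can $s$ be three?
\end{problem}

For $m=1$, both bounds are attained in \cite{TTZ05}. For $m\ge2$ there are well-known examples with $\kappa(X)\ge0$ and $s=4$, namely fiber powers of Beauville's elliptic surfaces (see \cite{Sch88}) and modular families of K3 surfaces (\cite{STZ03}). Their fibers have trivial canonical class, so their total spaces are far from general type. To our knowledge, the minimum in Problem \ref{prob} has not been determined for any $m\ge2$.

\subsection{Aim of this paper}

The bounds of \cite{LTZ18} come from an Arakelov inequality. For fibers of general type, that inequality has strict refinements (see \cite{LYZ21} and the recent work \cite{HLZ26}), so one might expect the bounds on $s$ to improve as well. Our aim is to show that they do not, in any dimension.

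\subsection{Main result}

Recall that a manifold is \emph{minimal of general type} if its canonical class is nef and big.

\begin{theorem}\label{thm:main}
Let $m\ge1$ and $s\ge0$. Consider semistable fibrations $f:X\to\PP^1$ of relative dimension $m$ with exactly $s$ singular fibers.
\begin{enumerate}
\item There is one with $X$ of general type if and only if $m(s-2)>4$.
\item There is one with $\kappa(X)\ge0$ if and only if $m(s-2)\ge4$.
\end{enumerate}
In both cases, $f$ can be chosen so that all of its smooth fibers are minimal of general type.
\end{theorem}

The necessity of the inequalities and the pairs $(m,s)=(1,6),(1,7)$ are the earlier results quoted above. What we add is the existence for $m\ge2$. The smallest values of $s$ are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
$m$ & $1$ & $2$ & $3$ & $4$ & $\ge5$\\ \hline
$\kappa(X)\ge0$ & $6$ & $4$ & $4$ & $3$ & $3$\\
$X$ of general type & $7$ & $5$ & $4$ & $4$ & $3$
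\end{tabular}
\end{center}

\begin{corollary}
Let $n\ge2$. The Catanese-Schneider bound $s\ge3$ is attained by a semistable fibration on an $n$-fold of general type if and only if $n\ge6$.
\end{corollary}

\subsection{The case of three singular fibers}

By Beauville's bound, fiber products of semistable families of curves of positive genus cannot reach $s=3$. We start instead from the Legendre curve $E$. It has three singular fibers, and it is semistable up to a twist by $-1$. The twist disappears on $E^m/\pm1$, and a toric degeneration gives a semistable model of this quotient.

To obtain fibers of general type, we take a double cover branched where certain differences $p_i-p_j$ are $2$-torsion points. These differences are the edges of a graph. The cover must not ramify along any component of a singular fiber. We show that this holds for graphs in which all vertex degrees and the number of edges are even. The hexagon gives a sixfold of general type.

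\subsection{The case of four or more singular fibers}

The other new examples come from a triple cover of the fiber square of the Hesse pencil, from a pencil of curves of genus nine, and from products and base changes.

\subsection{Structure of the paper}

Section \ref{sec:general} recalls the lower bounds and collects operations that preserve semistability. Section \ref{sec:low} treats fibers of dimension one and two. In Section \ref{sec:toric} we construct the model of $E^m/\pm1$, and in Section \ref{sec:cover} its double covers. We assemble the proof of Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Semistable fibrations over the projective line}\label{sec:general}

All varieties are complex. A \emph{fibration} is a surjective morphism $f:X\to\PP^1$ with connected fibers, where $X$ is a projective manifold. We write $F$ for the class of a fiber of any fibration, and $K_f=K_X+2F$ for the relative canonical class.

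\begin{definition}
A fibration is \emph{semistable} if all fibers are reduced normal crossing divisors. It is \emph{strictly semistable} if moreover their components are smooth. A semistable fibration is \emph{of type $(m,s)$} if it has exactly $s$ singular fibers and its smooth fibers are minimal $m$-folds of general type.
\end{definition}

\subsection{The lower bounds}

\begin{theorem}[\cite{VZ06}; see also {\cite[Section 2]{MVZ06}}]\label{thm:arakelov}
Let $f:X\to\PP^1$ be a semistable fibration of relative dimension $m$, smooth outside a finite set $S$ with $|S|\ge2$. For $\nu\ge1$, every invertible subsheaf of $f_*\cO_X(\nu K_f)$ has degree at most $m\nu(|S|-2)/2$.
\end{theorem}

The following consequence is drawn in \cite{LTZ18}, where it is stated for fibers with semiample canonical class.

\begin{corollary}\label{cor:lower}
If $\kappa(X)\ge0$, then $m(s-2)\ge4$. If $X$ is of general type, then $m(s-2)>4$.
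\end{corollary}

\begin{proof}
A nonzero section of $\nu K_X$ gives a subsheaf $\cO(2\nu)\subset f_*\cO_X(\nu K_f)$. This excludes $s\le2$, since we could then take $|S|=2$, and it gives the first inequality. If $K_X$ is big, then $\nu K_X-F$ is effective for some $\nu$, and we obtain a subsheaf $\cO(2\nu+1)$.
\end{proof}

\subsection{Operations on semistable fibrations}

Let $f$ be strictly semistable. Near a point of the fiber over $t_0$, there are analytic coordinates in which a local parameter at $t_0$ equals $z_1\cdots z_r$. We call the remaining coordinates \emph{horizontal}. A smooth subvariety is \emph{transversal} if it is locally defined by the vanishing of some horizontal coordinates, in a suitable such chart. A sum of smooth divisors is \emph{transversal} if locally its members are defined by distinct horizontal coordinates of one such chart.

\begin{lemma}\label{lem:transversal}
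Let $Y\to\PP^1$ be strictly semistable. The following are strictly semistable, with the same critical values.
\begin{enumerate}
\item The blow-up of $Y$ along a smooth transversal subvariety.
\item The normalization of $Y$ in $\CC(Y)(g^{1/\ell})$. Here $\ell$ is a prime, and the prime divisors along which the order of $g$ is not divisible by $\ell$ are assumed to form a nonempty smooth transversal divisor $D$.
\end{enumerate}
In (2), the canonical class is $\QQ$-linearly equivalent to the pullback of $K_Y+(1-1/\ell)D$.
\end{lemma}

\begin{proof}
Locally, $Y$ is the product of a germ with coordinates $z_1,\dots,z_r$ and a germ with the horizontal coordinates. Both operations change only the second factor, and keep it smooth. So the total space is smooth, the fibers are reduced with normal crossings, and the preimage of each component of a fiber is smooth. The cover in (2) has connected fibers because it is totally ramified over $D$, which meets every fiber. The last assertion is the Hurwitz formula.
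\end{proof}

\begin{lemma}\label{lem:big}
Suppose that the general fiber of $f$ is of general type and that $K_f-aF$ is $\QQ$-effective. Then $K_f-bF$ is big for all rational $b<a$.
\end{lemma}

\begin{proof}
The class $K_f+cF$ is big for $c\gg0$. The class $K_f-bF$ is a convex combination of it and $K_f-aF$, with positive coefficients.
\end{proof}

\begin{lemma}\label{lem:basechange}
Let $f$ be strictly semistable of type $(m,s_0)$ with $s_0\ge3$, and suppose that $K_f-F$ is big. If $d\ge2$ and
\[
d(s_0-2)+2\le s\le ds_0,
\]
then there is a fibration of type $(m,s)$ on a manifold of general type.
\end{lemma}

\begin{proof}
We may assume that $0$ and $\infty$ are critical values of $f$. Write $s=d(s_0-2)+j_0+j_\infty$ with $1\le j_0,j_\infty\le d$. Take a rational function $\varphi$ of degree $d$ with $j_0$ distinct zeros and $j_\infty$ distinct poles. After multiplication by a general constant, it is unramified over the other critical values of $f$. Then the base change of $f$ by $\varphi$ has $s$ singular fibers.

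A finite base change of a strictly semistable family has a projective resolution that is strictly semistable and modifies only the singular fibers (\cite{Har01}). Let $f':X'\to\PP^1$ be this resolution and $\pi:X'\to X$ the induced generically finite map. The singularities being resolved have local equations $u^e=z_1\cdots z_r$. They are toric and Gorenstein, hence canonical, so $K_{f'}-\pi^*K_f$ is effective. Thus $K_{X'}-\pi^*(K_f-\frac2dF)$ is $\QQ$-effective, and $K_{X'}$ is big.
\end{proof}

\begin{remark}\label{rem:product}
Let $f_i:X_i\to\PP^1$, $i=1,2$, be strictly semistable families of curves. The singular points of $X_1\times_{\PP^1}X_2$ are the pairs of nodes, with local equation $xy=zw$. Blowing up the products of components of fibers, one after another, gives a projective small resolution $X$ (compare \cite{Sch88}). It is an isomorphism away from the pairs of nodes. It is strictly semistable, since a typical chart has $x=zx'$, $w=x'y$, and $xy=zx'y$. Moreover,
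\[
K_X\sim \mathrm{pr}_1^*(K_{f_1}-F)+\mathrm{pr}_2^*(K_{f_2}-F).
\]
We call $X$ the \emph{resolved fiber product}.
\end{remark}

\section{Curve and surface cases}\label{sec:low}

\begin{example}[{\cite[Section 4]{TTZ05}}]\label{ex:TTZ}
There is a semistable fibration of genus three with six singular fibers on a blown-up K3 surface. There is one of genus four with seven singular fibers on a surface of general type.
\end{example}

The next example uses an idea from \cite{Bea81}: an automorphism of $\PP^1$ that permutes the critical values of a rational function keeps the number of singular fibers small.

\begin{example}\label{ex:nine}
Let $\Phi=p/q:\PP^1\to\PP^1$ be the quotient by a Klein four-group, normalized so that its critical values are $1,\zeta,\zeta^2$, where $\zeta=e^{2\pi i/3}$. The normalizer of the group contains an element $\gamma$ with $\Phi\circ\gamma=\zeta\Phi$. Consider the pencil
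\[
C_t:\quad p(u)q(v)=t\,q(u)p(v)
\]
of curves of bidegree $(4,4)$ on $\PP^1\times\PP^1$. It has $32$ reduced base points, given by $p(u)=p(v)=0$ or $q(u)=q(v)=0$.

Each of $C_0$ and $C_\infty$ is a union of four lines from each ruling. If $t\ne0,\infty$, then at a singular point of $C_t$ both $u$ and $v$ are critical points of $\Phi$, so $t^3=1$. In that case $C_t$ is the union of the graphs of the four elements of a coset of the Klein group. These graphs meet transversally, and no three share a point, because the three involutions have disjoint fixed sets.

Blowing up the base points therefore gives a strictly semistable fibration $f$ of genus nine and type $(1,5)$, with critical values $0,\infty,1,\zeta,\zeta^2$. The class $K_f-F=K_X+F$ is the pullback of $\cO(2,2)$, so it is big.
\end{example}

\begin{proposition}\label{prop:25}
There are fibrations of types $(2,5)$ and $(2,6)$ on threefolds of general type.
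\end{proposition}

\begin{proof}
Let $f_1$ be the fibration of Example \ref{ex:nine}. Let $f_2$ be either $f_1$ or its composition with $t\mapsto(t+2)/(t-1)$. This automorphism permutes $\infty,1,\zeta,\zeta^2$ and sends $0$ to $-2$. So the resolved fiber product $X$ has five or six singular fibers, respectively. Its smooth fibers are products of two curves of genus nine. By Remark \ref{rem:product}, $K_X$ is the pullback of an ample class under the map $X\to(\PP^1\times\PP^1)^2$, which is birational onto its image.
\end{proof}

\begin{proposition}\label{prop:24}
There is a fibration of type $(2,4)$ with $\kappa(X)\ge0$. Its smooth fibers have ample canonical class.
\end{proposition}

\begin{proof}
Blow up the nine base points of the Hesse pencil $x^3+y^3+z^3=3txyz$. The result is strictly semistable, its singular fibers are four triangles, and its relative canonical class is $F$. The sum $R$ of the nine exceptional sections satisfies $R\sim3H-F$, where $H$ is the class of a line.

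Let $Y$ be the resolved fiber square, so $K_Y\sim0$. Write $R_i$ and $H_i$ for the pullbacks from the two factors. Sections avoid the nodes of the fibers, so $R_1+R_2$ is transversal. Blow up $R_1\cap R_2$, with exceptional divisor $G$. The proper transforms $\wt R_1$ and $\wt R_2$ are disjoint, and
\[
\wt R_1-\wt R_2\sim3(H_1-H_2).
\]
By Lemma \ref{lem:transversal}, there is a strictly semistable triple cover $X$ branched along $\wt R_1+\wt R_2$, with four singular fibers. Its canonical class is the pullback of the effective $\QQ$-divisor
\[
L=G+\tfrac23(\wt R_1+\wt R_2).
\]
Hence $\kappa(X)\ge0$.

A smooth fiber of the blown-up $Y$ is the square of an elliptic curve, blown up at the $81$ crossings of nine horizontal and nine vertical curves. On it, $L$ has degree $9-\frac23\cdot9=3$ on each of these $18$ curves, and degree $-1+\frac43=\frac13$ on each exceptional curve. Every other curve meets the support of $L$. So $L$ is ample on the fiber by Nakai's criterion.
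\end{proof}

\section{Toric degenerations of Kummer varieties}\label{sec:toric}

Throughout this section $m\ge2$. Put $V=\PP^1-\{\infty\}$ and $U=V-\{0,1\}$.

\subsection{Background on the Legendre family}

Let $E\to U$ be the elliptic curve
\[
y^2=x(x-1)(x-t).
\]
Let $\Sigma$ be the blow-up of $\PP^1_x\times\PP^1_t$ at $(0,0)$, $(1,1)$, and $(\infty,\infty)$. Thus $\Sigma\to\PP^1_t$ is the forgetful map $\overline{\mathrm{M}}_{0,5}\to\overline{\mathrm{M}}_{0,4}$. The minimal regular model $\cE\to V$ of $E$ is the double cover of $\Sigma|_V$ branched along the four disjoint sections $x=0,1,t,\infty$. It has fibers of type $I_2$ over $0$ and $1$. The form $dx/y$ generates its relative dualizing sheaf, and
\begin{equation}\label{eq:divy}
\operatorname{div}(y)=T_0+T_1+T_t-3T_\infty+\Theta_0+\Theta_1.
\end{equation}
Here the $T$'s are the $2$-torsion sections, and $\Theta_0,\Theta_1$ are the non-identity components of the two singular fibers.

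The substitution
\begin{equation}\label{eq:symmetry}
t'=1/t,\qquad x'=x/t,\qquad y'=y/t^{3/2}
\end{equation}
preserves the equation of $E$. It is defined only up to the sign of $y$. It induces an automorphism of $\Sigma$, which transposes two marked points.

Over a small disc around $0$ or $1$, the surface $\cE$ is a Tate curve. That is, there is a local parameter $\tau$ such that $\cE=\cT/(w\sim\tau^2w)$. Here $\cT$ is the toric surface with torus coordinates $(w,\tau)$ whose fan is the cone over the subdivision of $\RR$ at the integers. The components of $\{\tau=0\}\subset\cT$ are indexed by the integers, and the even ones map to the identity component. Inversion is $w\mapsto w^{-1}$, and the $2$-torsion sections are given by $w\in\pm\tau^{\ZZ}$.

\subsection{A model of the fiber power}

Let $A\to U$ be the quotient of the fiber power $E^{m+1}$ by the diagonal. We write its points as $(p_0,\dots,p_m)$, so that $A\cong E^m$ by $p_0=0$. Let $p_{ij}=p_i-p_j:A\to E$, and put $x_{ij}=x\circ p_{ij}$ and $y_{ij}=y\circ p_{ij}$.

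\begin{definition}
The maps $p_{ij}$ with $i<j$ embed $A$ into a fiber power of $\cE$ over $V$. Let $\cA$ be the normalization of the closure of the image. Let $B_{ij}\subset\cA$ be the preimage of the $2$-torsion sections under $p_{ij}:\cA\to\cE$.
\end{definition}

The involution $-1$ extends to $\cA$. The local description of $\cA$ below is an instance of Mumford's construction (\cite{Mum72}).

\begin{lemma}\label{lem:mumford}
The family $\cA\to V$ is strictly semistable. The components of each of its two singular fibers are indexed by $M/2M$, where $M=\ZZ^{m+1}/\ZZ(1,\dots,1)$, and each is preserved by $-1$. The map $p_{ij}$ sends the component indexed by $a$ onto the identity component if $a_i-a_j$ is even, and onto the other component otherwise. The form
\[
\omega=\bigwedge_{i=1}^m\frac{dx_{i0}}{y_{i0}}
\]
generates the relative dualizing sheaf.
\end{lemma}

\begin{proof}
We work over a disc around $0$ or $1$. The hyperplanes $a_i-a_j\in\ZZ$ cut $M_\RR$ into the alcoves of the affine Weyl group of type $A_m$. These are unimodular simplices, with vertex set $M$. Let $\cP$ be the toric manifold whose fan is the cone over this triangulation, with torus coordinates $(w_0:\dots:w_m)$ and $\tau$. By unimodularity, $\cP$ is smooth and $\{\tau=0\}$ is a reduced simple normal crossing divisor. Its components are indexed by $M$.

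The group $2M$ acts by $w_i\mapsto\tau^{2n_i}w_i$. Over the disc the action is free and properly discontinuous, and the quotient is proper. The fan of $\cP$ is the common refinement of the pullbacks of the fan of $\cT$ under the characters $w_i/w_j$. These characters therefore define a finite map from $\cP/2M$ to the fiber power of $\cE$, which extends the embedding of $A$. Hence $\cP/2M=\cA$.

Two vertices of an alcove differ by the indicator vector of a nonempty proper subset of $\{0,\dots,m\}$, and such a vector is not in $2M$. So distinct components in one $2M$-orbit are disjoint, and the components of the quotient are smooth. The involution sends the index $a$ to $-a\equiv a$, and $w_i/w_j$ maps the component $a$ onto the component $a_i-a_j$ of $\cT$. Finally, $\omega$ is a unit times $\bigwedge_i d\log(w_i/w_0)$. This form generates the relative dualizing sheaf, because the toric boundary is the reduced fiber.
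\end{proof}

\begin{remark}
Each component of a singular fiber of $\cA$ is the toric variety of the permutohedron, that is, the Losev-Manin space $\overline{\mathrm{L}}_{m+1}$ (\cite{LM00}). The involution acts on it by reversing the chain of rational curves.
\end{remark}

\begin{lemma}\label{lem:local}
Let $P\in\cA$. Write $i\approx j$ if $i=j$ or $P\in B_{ij}$.
\begin{enumerate}
\item The relation $\approx$ is an equivalence relation on $\{0,\dots,m\}$.
\item Choose a representative in each class, and put $\xi_i=0$ for the representatives. For the other indices $i$, there are distinct horizontal coordinates $\xi_i$ at $P$ such that $B_{ij}$ has the local equation $\xi_i=\xi_j$ whenever $i\approx j$ and $i\ne j$.
\item There is only one class if and only if $P$ is fixed by $-1$. In this case $t$ and the $\xi_i$ form a coordinate system, in which $-1$ acts by $\xi\mapsto-\xi$.
\end{enumerate}
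\end{lemma}

\begin{proof}
Over $U$, the relation $i\approx j$ means that $p_i-p_j$ is $2$-torsion at $P$. If $j$ represents the class of $i$, take for $\xi_i$ the elliptic logarithm of $p_i-p_j-\epsilon$, where $\epsilon$ is the $2$-torsion section through $p_{ij}(P)$. All three assertions follow.

Suppose now that $P$ lies on a singular fiber. Lift it to the torus orbit of $\cP$ attached to a simplex $\sigma$. Write $i\sim j$ if $a_i-a_j$ is constant on $\sigma$. If $i\not\sim j$, then $p_{ij}(P)$ is a node, so $P\notin B_{ij}$. If $i\sim j$, let $c_{ij}\in\ZZ$ be the value of $a_i-a_j$ on $\sigma$. Then
\[
v_{ij}=\tau^{-c_{ij}}w_i/w_j
\]
is a unit on the affine chart of $\sigma$, and $B_{ij}$ is given near $P$ by $v_{ij}^2=1$. Since $v_{ij}v_{jl}=v_{il}$, we obtain (1).

The affine chart is the product of $\CC^r$, on which $\tau=z_1\cdots z_r$, and a torus. The affine span of $\sigma$ is cut out by the equations $a_i-a_j=c_{ij}$ for $i\sim j$. So the $v_{ij}$ generate the character lattice of the torus, and those along any spanning forest of the $\sim$-classes form a basis. Take $\xi_i=\log(v_{ij}/v_{ij}(P))$, where $j$ represents the $\approx$-class of $i$. This proves (2).

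If $P$ is fixed by $-1$, then $-\sigma$ is a translate of $\sigma$ by an element of $2M$. So the barycenter of $\sigma$ lies in $M$, and $\sigma$ is a vertex. If there is only one class, then $\sigma$ is again a vertex. On the chart of a vertex, the involution, followed by the appropriate translation, is $v_{ij}\mapsto v_{ij}^{-1}$. This proves (3).
\end{proof}

\subsection{The quotient}

By Lemma \ref{lem:local}, the fixed locus of $-1$ is the disjoint union of the $2$-torsion sections. Let $\wt\cA$ be the blow-up of $\cA$ along it, and let $\wt N$ be the exceptional divisor.

\begin{proposition}\label{prop:kummer}
The quotient $\wt\cA/\pm1$ extends to a strictly semistable fibration $Y\to\PP^1$ with critical values $0,1,\infty$, on which \eqref{eq:symmetry} induces an automorphism. Let $N$ and $D_{ij}$ be the closures in $Y$ of the images of $\wt N$ and of the proper transform of $B_{ij}$.
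\begin{enumerate}
\item At every point of $Y$, the $D_{ij}$ have the local description in parts (1) and (2) of Lemma \ref{lem:local}, with at least two classes.
\item $2K_{Y/\PP^1}\sim mF+(m-2)N$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functions $x_{ij}$ map $A$ to a fiber power of $\Sigma$ over $\PP^1$. Let $Y_0$ be the normalization of the closure of the image in the function field of $A/\pm1$. This is a projective variety. Since $\cE\to\Sigma|_V$ is finite, we have $Y_0|_V=\cA/\pm1$.

The function field of $A/\pm1$ is generated by $t$, the $x_{ij}$, and the products $y_{ij}y_{i'j'}$. On these, \eqref{eq:symmetry} has no sign ambiguity. Since it acts on $\Sigma$, it induces an automorphism of $Y_0$, which exchanges the fibers over $0$ and $\infty$. Let $Y$ be the blow-up of $Y_0$ along its reduced singular locus. The singularities are products of a disc with $\CC^m/\pm1$, so $Y|_V=\wt\cA/\pm1$. The automorphism lifts to $Y$ and preserves $N$ and each $D_{ij}$. Thus it suffices to check the local assertions over $V$.

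Away from $\wt N$ the quotient map is \'etale, and Lemma \ref{lem:local} applies. A point of $\wt N$ is a direction $(\xi_0,\dots,\xi_m)$ in which not all $\xi_i$ are equal. Write $i\approx j$ if $\xi_i=\xi_j$ in this direction. There are at least two classes. Choose $i_0\not\approx j_0$ and put $\rho=\xi_{i_0}-\xi_{j_0}$. Local coordinates on $\wt\cA$ are given by $t$, $\rho$, and suitable ratios $(\xi_i-\xi_j)/\rho$. These ratios define the proper transforms of the $B_{ij}$. The involution changes the sign of $\rho$ and fixes the other coordinates, so coordinates on $Y$ are obtained by replacing $\rho$ with $\rho^2$. This proves (1), and shows that $Y$ is smooth and semistable. Each component of a fiber of $\wt\cA$ is preserved by $-1$ and has smooth quotient, so $Y$ is strictly semistable.

The square $\omega^{\otimes2}$ is invariant, so it is a rational section of $\cO(2K_{Y/\PP^1})$. On $\wt\cA$ the divisor of $\omega$ is $(m-1)\wt N$. The quotient map is simply ramified along $\wt N$, and $N$ pulls back to $2\wt N$. Hence over $V$ the divisor of $\omega^{\otimes2}$ on $Y$ is $(m-2)N$. By \eqref{eq:symmetry} we have $dx/y=t^{-1/2}dx'/y'$ as relative forms. So $\omega^{\otimes2}=t^{-m}(\omega')^{\otimes2}$ vanishes to order $m$ along every component of the fiber over $\infty$. This proves (2).
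\end{proof}

\section{Double covers from graphs}\label{sec:cover}

\subsection{The parity condition}

Let $\Gamma$ be a simple graph on $\{0,\dots,m\}$ with $k>0$ edges. Orient the edges arbitrarily. For an edge $e=ij$, write $p_e,y_e,B_e,D_e$ for $p_{ij},y_{ij},B_{ij},D_{ij}$. Fix an edge $e_0$ and put
\[
D=\sum_{e\in\Gamma}D_e,\qquad g=y_{e_0}^{\,k}\prod_{e\in\Gamma}y_e.
\]
The function $g$ has degree $2k$ in the $y$'s, so it is a rational function on $Y$.

\begin{lemma}\label{lem:parity}
If $k$ and all vertex degrees of $\Gamma$ are even, then $\operatorname{div}(g)\equiv D\pmod 2$ on $Y$.
\end{lemma}

\begin{proof}
By \eqref{eq:divy}, the divisor of $g$ is supported on $D$, $N$, and the three singular fibers. We treat these in turn.

Along a component of $D_e$, the function $y_e$ has order $1$ or $-3$, and the $y_{e'}$ with $e'\neq e$ have order zero. Since $k$ is even, $g$ has odd order.

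Along a component of $\wt N$, every $y_e$ has order $1$ or $-3$, by Lemma \ref{lem:local}. So the order of $g$ on $\wt\cA$ is congruent to $2k\equiv0$ modulo $4$. Its order along the corresponding component of $N$ is half of this, hence even.

Along the component $a\in M/2M$ of the fiber over $0$ or $1$, the order of $y_{ij}$ is congruent to $a_i+a_j$ modulo $2$, by \eqref{eq:divy} and Lemma \ref{lem:mumford}. So the order of $g$ is congruent to $\sum_i\deg(i)\,a_i\equiv0$. The quotient map is unramified along this component.

Finally, \eqref{eq:symmetry} gives $g=t^{3k}g'$, where $g'$ is the same expression in the primed variables. Since $3k$ is even, the statement over $\infty$ follows from the one over $0$.
\end{proof}

\subsection{Three graphs}

\begin{definition}
Let $\Gamma_3$ be the cycle of length four, $\Gamma_4$ the union of two triangles with one common vertex, and $\Gamma_5$ the cycle of length six.
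\end{definition}

The graph $\Gamma_m$ has $m+1$ vertices, all of even degree, and $k=4,6,6$ edges for $m=3,4,5$. It remains connected when any one edge is removed.

Covers of a product of elliptic curves branched along an arrangement go back to Hirzebruch (\cite{Hir84}). The blow-ups below are the usual crepant resolution of a double cover branched along an arrangement, as in \cite{CH07}.

\begin{theorem}\label{thm:three}
For $m=3,4,5$, there is a strictly semistable fibration $f:X\to\PP^1$ of type $(m,3)$ such that $K_f-\frac m2F$ is $\QQ$-effective.
\end{theorem}

\begin{proof}
Take $\Gamma=\Gamma_m$.

\emph{Step 1: resolving the branch divisor.} By Proposition \ref{prop:kummer}(1), the edges $e$ for which $D_e$ passes through a given point are the edges inside the classes of a partition with at least two classes. If they form a forest, then the equations $\xi_i-\xi_j$ are independent horizontal coordinates, and $D$ is transversal at the point. This is always the case for the cycles $\Gamma_3$ and $\Gamma_5$.

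For $\Gamma_4$, the only other possibility is one triangle together with at most one edge of the other triangle. Then $D$ has the local equation $\xi\eta(\xi-\eta)=0$ or $\xi\eta(\xi-\eta)\theta=0$, in horizontal coordinates $\xi,\eta,\theta$. So the two triangles determine disjoint smooth transversal subvarieties of codimension two. Blow them up, with exceptional divisor $G$, and replace $D$ by its pullback minus $2G$. The new divisor is the proper transform of $D$ plus $G$, and it is transversal.

In all three cases we now have a transversal divisor. If two of its members meet, blow up their intersection, and again replace the divisor by its pullback minus twice the exceptional divisor. This separates the two members and preserves transversality. After finitely many steps we obtain $\beta:Y'\to Y$ and a smooth transversal divisor $D'$. All centers have codimension two, so
\[
D'\equiv\beta^*D\pmod2,\qquad K_{Y'}+\tfrac12D'=\beta^*\bigl(K_Y+\tfrac12D\bigr).
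\]

\emph{Step 2: the cover.} Let $X$ be the normalization of $Y'$ in $\CC(Y)(\sqrt g)$. By Lemmas \ref{lem:parity} and \ref{lem:transversal}, the map $f:X\to\PP^1$ is a strictly semistable fibration with three singular fibers. If $\pi:X\to Y$ is the induced map, then Proposition \ref{prop:kummer}(2) gives
\begin{equation}\label{eq:canonical}
2K_f\sim_\QQ mF+\pi^*\bigl((m-2)N+D\bigr).
\end{equation}
In particular $K_f-\frac m2F$ is $\QQ$-effective.

\emph{Step 3: the smooth fibers.} Fix $t\in U$. By \eqref{eq:canonical}, it suffices to show that the pullback $L$ of $(m-2)N+D$ to the fiber $\wt\cA_t$ is nef and big. Let $B=\sum_eB_e$ on the abelian variety $A_t$. It is ample, because $\Gamma$ is connected. The divisor $L$ is effective, and its support is the full preimage of $B$, since $m\geq3$. So $L$ is big.

Each $B_e$ is smooth and contains all $2$-torsion points. Hence
\[
L=B-(k-2m+4)\wt N,
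\]
where we use the same letter for $B$ and its pullback. Thus $L=B$ for $m=5$, and $L=B-2\wt N$ for $m=3,4$. It remains to see that $B-2\wt N$ is nef.

It has positive degree on the curves in $\wt N$. Let $C\subset A_t$ be an irreducible curve. Declare $i$ and $j$ equivalent if $p_i-p_j$ is constant on $C$. There are at least two classes, so at least two edges of $\Gamma$ join different classes. For such an edge $e$, the curve $C$ is not contained in $B_e$, and
\[
B_e\cdot C\ge\sum_{P\in A_t[2]}\operatorname{mult}_PC.
\]
For the other edges, $B_e\cdot C=0$. So $B-2\wt N$ has nonnegative degree on the proper transform of $C$.
\end{proof}

\begin{corollary}\label{cor:three}
The following fibrations exist.
\begin{enumerate}
\item One of type $(5,3)$ on a manifold of general type.
\item One of type $(4,3)$ with $\kappa(X)\ge0$.
\item One of type $(3,4)$ on a manifold of general type.
\end{enumerate}
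\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:three}. For $m=5$, the class $K_X=K_f-2F$ is big by Lemma \ref{lem:big}. For $m=4$, it is $\QQ$-effective. For $m=3$, the class $K_f-F$ is big by Lemma \ref{lem:big}, and we use Lemma \ref{lem:basechange} with $s_0=3$, $d=2$, and $s=4$.
\end{proof}

\section{All dimensions and all numbers of singular fibers}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequalities are necessary by Corollary \ref{cor:lower}.

For existence, note that the product of $X$ with a fixed curve of genus two turns type $(m,s)$ into type $(m+1,s)$. It preserves the properties of being of general type and of having $\kappa\ge0$. So for each $s$ it suffices to treat the smallest allowed $m$.

For (1), these pairs are
\[
(5,3),\quad(3,4),\quad(2,5),\quad(2,6),\quad\text{and}\quad(1,s)\ \text{with}\ s\ge7.
\]
The first two are given by Corollary \ref{cor:three}, the next two by Proposition \ref{prop:25}, and $(1,7)$ by Example \ref{ex:TTZ}. For $s\ge8$, apply Lemma \ref{lem:basechange} to Example \ref{ex:nine}. The intervals $[3d+2,5d]$ with $d\ge2$ contain all such integers.

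For (2), the only further pairs are the solutions of $m(s-2)=4$, namely $(4,3)$, $(2,4)$, and $(1,6)$. They are given by Corollary \ref{cor:three}, Proposition \ref{prop:24}, and Example \ref{ex:TTZ}.
\end{proof}

\begin{remark}
The smooth fibers in Theorem \ref{thm:three} are minimal but not canonically polarized, because the crepant resolution introduces curves of canonical degree zero. We have not determined whether Theorem \ref{thm:main} holds for $m\ge3$ with fibers of ample canonical class. For $m\le2$ it does, by the examples above.
\end{remark}

\end{document}
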